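\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\sIBL}{\mathrm{sIBiLie}}
\DeclareMathOperator{\Geb}{Geb}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
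\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{\sc Remark}

\title{Koszul duality for bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gebras over Koszul dual properads are not related by a bar-cobar adjunction. We prove that they are dual in the manner of Pontryagin and Cartier: the gebras of one type are the characters of the other, that is, the functors which turn direct sums into tensor products and preserve suitable colimits. For every augmented reduced properad over $\QQ$, this gives an analogue of the Lurie--Pridham theorem. In particular, homotopy involutive Lie bialgebras classify the quantum formal moduli problems over Artinian homotopy Frobenius algebras, which is a precise form of a conjecture of Terilla. For a class of properads that includes reduced operads of finite type and positively graded bialgebras, the duality is symmetric and needs no nilpotence or completeness hypothesis on the gebras.
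\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf Koszul duality beyond operads}
Algebras over a Koszul operad $\cP$ and over its dual $\cP^!$ determine each other in two ways. The bar and cobar constructions lead from one side to the other. Moreover, $\cP^!$-algebras classify the formal moduli problems whose parameters are Artinian $\cP$-algebras. The latter result is due to Lurie and Pridham for commutative algebras \cite{DAGX,Pri10}, and to Calaque--Campos--Nuiten for a large class of operads \cite{CCN22}.

Properads have had a Koszul duality since \cite{Val07}, but neither statement has been available for their gebras. Campos and Vallette \cite[Section~3]{CV25} single out the lack of free gebras, and hence of a bar-cobar adjunction, as the main obstacle in the theory. They use the gauge group to build $\cP_\infty$-gebras from $\cP^!$-gebras, but the resulting Koszul hierarchy is gauge trivial. On the side of moduli problems, Terilla \cite{Ter10} conjectured that there is a quantum deformation theory, with Frobenius algebras as parameter rings, controlled by homotopy involutive Lie bialgebras; see also \cite{Vor18}. The purpose of this paper is to establish a duality between the two homotopy theories of gebras.

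\medskip

\paragraph*{\bf Characters}
The direct sum of two gebras is a gebra, although in general it is neither a product nor a coproduct. We treat it as a group law and study its characters. Two gebras $R$ and $\g$ of Koszul dual types give rise to a complex
\[
Z_\g(R)=\big(\Sym(R\otimes\g),\,D\big).
\]
For a commutative algebra and a Lie algebra, it is the Chevalley--Eilenberg complex. For a Frobenius algebra and an involutive Lie bialgebra, it is the Batalin--Vilkovisky complex, in which the quantum master equation $De^S=0$ is written. It takes direct sums to tensor products in each variable, as $e^{xy}$ takes sums to products.

We show that $\g\mapsto Z_\g$ is an equivalence onto the $\infty$-category of \emph{all} characters. A character is only required to be symmetric monoidal and to preserve certain colimits. It is not assumed to be polynomial or to be given by formulas. Below, $\cM$ is a $\QQ$-linear stable presentably symmetric monoidal $\infty$-category, for instance the derived category $\bD(k)$ of a field of characteristic $0$. We write $\Geb_\cP(\cM)$ for the homotopy $\cP$-gebras in $\cM$, and $\Geb_\cP$ when $\cM=\bD(\QQ)$.

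\medskip

\paragraph*{\bf Duality for decreasing properads}
A coloured properad is \emph{decreasing} if its operations strictly lower a positive length attached to the colours, and it satisfies a finiteness condition (Definition~\ref{def:dec}). Reduced operads of finite type are decreasing, and so are the properads of positively graded homotopy Lie bialgebras or Frobenius algebras. The class is stable under the derived Koszul dual $\cP^\vee=(\mathrm B\cP)^*$. In this setting a character is a symmetric monoidal functor that preserves sifted colimits.

\medskip

\noindent\textbf{Theorem \ref{thm:perfect}.}
\emph{For every decreasing properad $\cP$, there are equivalences}
\[
\Geb_{\cP^\vee}(\cM)\simeq\Char(\Geb_{\cP},\cM)
\qquad\text{\emph{and}}\qquad
\Geb_{\cP}(\cM)\simeq\Char(\Geb_{\cP^\vee},\cM).
\]

All gebras occur on both sides. For instance, Lie algebras are the characters of non-unital commutative algebras, and conversely. By contrast, bar-cobar duality needs completeness hypotheses even for operads \cite{Heu24}.

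\medskip

\paragraph*{\bf Artinian gebras}
For an arbitrary properad $\cQ$, we restrict the test objects to an $\infty$-category $\Art(\cQ)$ of Artinian gebras of the dual type. A character must now satisfy an excision axiom, which takes the place of Schlessinger's conditions (Definition~\ref{def:char}).

\medskip

\noindent\textbf{Theorem \ref{thm:art}.}
\emph{For every augmented reduced dg properad $\cQ$, there is an equivalence}
\[
\Geb_\cQ(\cM)\simeq\Char(\Art(\cQ),\cM).
\]

When $\cQ=\cP^!$ for a Koszul properad $\cP$ with finitely many generators, all of non-negative degree, $\Art(\cQ)$ is a full subcategory of $\Geb_\cP$ (Proposition~\ref{prop:ft}).

\medskip

\paragraph*{\bf Quantum formal moduli problems}
Terilla's conjecture is a programme and not a formal statement. We make it precise by defining a quantum formal moduli problem to be a character of Artinian homotopy Frobenius algebras.

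\medskip

\noindent\textbf{Theorem \ref{thm:terilla}.}
\emph{Over any field of characteristic $0$, the Batalin--Vilkovisky complex gives an equivalence between shifted homotopy involutive Lie bialgebras and quantum formal moduli problems. Conversely, homotopy Frobenius algebras are the characters of the finitary Artinian shifted homotopy involutive Lie bialgebras.}

\medskip

\paragraph*{\bf Method and earlier work}
These results follow from Theorem~\ref{thm:fourier}, a Fourier transform which identifies the group algebra of a category of gebras with the modules over the Koszul dual prop. Free gebras are not needed because we probe with trivial gebras instead. The Goodwillie derivatives of the chains on the resulting mapping spaces recover the bar construction.

Our bar construction is the linear dual of the comodule of Hoffbeck--Leray--Vallette \cite{HLV21}, and our mapping spaces follow \cite{HLV25}. Modules over Koszul dual operads arise as derivatives in the work of Arone--Ching \cite{AC11}. Lemma~\ref{lem:vanish} adapts an argument on functors preserving sifted colimits that is due to Lurie and Heuts \cite[Section~4]{Heu21}. The axioms for characters are inspired by exponential functors \cite{Tou21} and by factorisation homology \cite{AF15}. Batalin--Vilkovisky complexes built from Frobenius algebras and Lie bialgebras appear in \cite{JF14}. Voronov \cite{Vor18} proves representability theorems for the quantum master equation over commutative parameters.

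\medskip

\paragraph*{\bf Range of applications}
Theorem~\ref{thm:art} applies to (involutive) Lie bialgebras, Frobenius algebras, double Poisson gebras, and associative bialgebras without unit or counit. The properad and the test objects must be defined over $\QQ$, while the gebras being classified may live over any field of characteristic $0$. Operations with no input or no output are excluded.

\medskip

\paragraph*{\bf Conventions}
We work over $\QQ$ with homological degrees, and $V[1]$ is the suspension of $V$. Properads are reduced (every operation has an input and an output) and augmented. They may have a set of colours, in which case a complex is a family $V=(V_x)$. A \emph{profile} is a finite coloured set $I=(x_i)$, of cardinality $|I|$. The space $\cQ(J,I)$ consists of the operations with inputs $I$ and outputs $J$. A symmetric sequence is a functor on the groupoid $\Sigma$ of profiles; an example is $V^{\otimes}\colon I\mapsto\bigotimes_iV_{x_i}$. We write $\otimes_\Sigma$ for the tensor product over this groupoid.

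A weight graded coproperad consists of identities in weight $0$, and its differential preserves weights. The operations $\star,\lhd,\rhd,\circledcirc$ are those of \cite{HLV21}. The algebra of polynomial forms on $\Delta^p$ is $\Omega_p$; it lies in degrees $[-p,0]$. Rational chains are denoted by $C_*$. Simplicial categories are regarded as $\infty$-categories after applying $\mathrm{Ex}^\infty$ to their mapping spaces.

\section{The bar construction}\label{sec:bar}

Let $\cQ$ be a dg properad and let $\sQ$ be the prop that it generates. The operations of $\sQ$ are the disjoint unions of operations of $\cQ$, so $\sQ$ is a symmetric monoidal dg category whose objects are the profiles.

Right $\sQ$-modules carry two symmetric monoidal products. The first is the Day convolution $*$, for which $\sQ(J,-)*\sQ(J',-)=\sQ(J\sqcup J',-)$. We denote by $\bD(\sQ)$ the derived $\infty$-category of right modules, with this product. It is presented by the simplicial category of cofibrant modules, with $p$-simplices the morphisms $M\to N\otimes\Omega_p$; see \cite{Hin97}. The second is the product
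\[
(M\odot N)(I)=\bigoplus_{I=I'\sqcup I''}M(I')\otimes N(I'')
\]
of the underlying symmetric sequences. An operation of $\sQ$ acts on it by distributing its connected components between the two factors in all possible ways. This is an action, because distributing the components of a composite amounts to distributing those of each level compatibly along the inner edges.

For a graded space $R$, we set
\[
\h(R)=R^{\otimes}\otimes_\Sigma\cQ
\qquad\text{and}\qquad
E(R)=R^{\otimes}\otimes_\Sigma\sQ=\Sym^{\odot}\h(R).
\]
Thus $E(R)$ is the free right module on $R^\otimes$. Distribution of components makes it a cocommutative coalgebra in right modules for $\odot$, which we call a \emph{module coalgebra}. As a coalgebra in symmetric sequences, it is cofree on $\h(R)$ and contains $R^\otimes$ as a subcoalgebra.

\begin{lemma}\label{lem:bifree}
Morphisms of module coalgebras $E(R)\to E(S)$ correspond bijectively to maps of symmetric sequences $f\colon R^\otimes\to\h(S)$ of degree $0$. Likewise, $\sQ$-linear coderivations of $E(R)$ correspond bijectively to maps $\alpha\colon R^\otimes\to\h(R)$.
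\end{lemma}

\begin{proof}
A module map is determined by its restriction to $R^\otimes$, which is arbitrary. Compatibility with the coproducts is an equality of two module maps, so it can be tested on $R^\otimes$. We conclude by cofreeness.
\end{proof}

We denote these extensions by $e^f$ and $D_\alpha$. The coderivation $D_\alpha$ applies $\alpha$ to a subset of the factors $R$, in all possible ways, and grafts the resulting operation of $\cQ$ onto the corresponding outputs.

\begin{definition}[Dual gebra]
A \emph{dual gebra} of $\cQ$ is a complex $R$ with a map $\alpha\colon R^\otimes\to R^\otimes\otimes_\Sigma\overline\cQ$ of degree $-1$ such that $D=d+D_\alpha$ squares to zero. Here $d$ is induced by the differentials of $R$ and $\cQ$. The \emph{bar construction} of $R$ is $E_R=(E(R),D)$, and $R$ is \emph{trivial} if $\alpha=0$.

Dual gebras form a simplicial category. The $p$-simplices of $\Map(R,S)$ are the $\Omega_p$-linear morphisms of dg module coalgebras $E_R\otimes\Omega_p\to E_S\otimes\Omega_p$. A morphism is \emph{strict} if it is induced by a chain map $R\to S$.
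\end{definition}

The direct sum of two dual gebras, or of two morphisms, is defined by letting all components vanish on mixed tensors. The isomorphism $E(R\oplus S)\cong E(R)*E(S)$ identifies $D_{\alpha\oplus\beta}$ with $D_\alpha*1+1*D_\beta$ and $e^{f\oplus g}$ with $e^f*e^g$, as one sees on generators. So $\oplus$ is a simplicial symmetric monoidal structure, and $R\mapsto E_R$ is a symmetric monoidal functor with
\[
E_{R\oplus S}\cong E_R*E_S.
\]

\begin{proposition}\label{prop:dual}
Let $\cC$ be a weight graded coproperad with finite dimensional components $\cC^{(w)}(J,I)$, and let $\cQ=\cC^*$ be its weightwise dual. The dual gebras of $\cQ$ and their $p$-simplices are the $\Omega\cC$-gebras and the $\Omega_p$-linear $\infty$-morphisms which are \emph{finitary}: each element of $R^{\otimes I}$ is killed by all but finitely many of the components indexed by $w$ and $J$.
\end{proposition}

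\begin{proof}
Let $\sC$ be the coprop generated by $\cC$. The norm map from coinvariants to invariants identifies $E(R)(I)$ with the finitely supported equivariant maps $\sC(-,I)\to R^\otimes$. Then $\alpha$ and $f$ become finitary equivariant maps on $\cC$, and $D_\alpha$ and $e^f$ act by convolution. The connected parts of $D_\alpha D_\alpha$, $e^fD_\alpha$, $D_\beta e^f$ and $e^ge^f$ are, by definition, $\alpha\star\alpha$, $f\rhd\alpha$, $\beta\lhd f$ and $g\circledcirc f$. Both $D^2$ and $De^f-e^fD$ are coderivations, the second one along $e^f$, so they vanish exactly when their connected parts do. This gives the equations
\[
\partial\alpha+\alpha\star\alpha=0\qquad\text{and}\qquad\partial f=f\rhd\alpha-\beta\lhd f
\]
of \cite[Section~3]{HLV21}.
\end{proof}

A dg $\cQ$-gebra $\g$ defines a left module $\g^\otimes$. The complex of the introduction is
\begin{equation}\label{eq:pairing}
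Z_\g(R)=E_R\otimes_\sQ\g^\otimes=\Big(\Sym\Big(\bigoplus_xR_x\otimes\g_x\Big),\,d+D_\alpha\Big),
\end{equation}
where the operations of $\cQ$ occurring in $\alpha$ now act on $\g$.

\section{Homotopy gebras}\label{sec:geb}

A $\cQ$-gebra is a linear symmetric monoidal functor on $\sQ$. Its homotopy coherent version reads as follows.

\begin{definition}[Homotopy gebra]
We denote by $\Geb_\cQ(\cM)$ the $\infty$-category of colimit preserving symmetric monoidal functors $\bD(\sQ)\to\cM$. The underlying objects of such a gebra are the images of the modules $\sQ(x,-)$.
\end{definition}

A quasi-isomorphism of properads induces one of props, so it induces an equivalence on homotopy gebras. The next proposition translates this definition into the explicit language of \cite{HLV21,HLV25,CV25}. It is only a tool here, and we include a proof for completeness. For coalgebras over operads, compare \cite{PRY26}.

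\begin{proposition}\label{prop:model}
Let $\cC$ be a weight graded coproperad, let $\cP=\Omega\cC$, and let $k$ be a field of characteristic $0$. The assignment $A\mapsto-\otimes^{\mathbb L}_{\sP}A^\otimes$ extends to an equivalence from the simplicial category of dg $\cP$-gebras over $k$ and $\Omega_\bullet$-linear $\infty$-morphisms to $\Geb_\cP(\bD(k))$. This $\infty$-category has sifted colimits, and both these colimits and the equivalences are detected on underlying complexes.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the model category of left $\sP$-modules over $k$, with Day convolution. We call its commutative algebras \emph{lax gebras}; they are the lax symmetric monoidal dg functors on $\sP$. In characteristic $0$, they present the commutative algebras in $\bD(\mathcal L)$ \cite[Theorem~4.5.4.7]{HA}.

The tensor product over $\sP$ is lax symmetric monoidal. It therefore gives a map of $\infty$-operads $N\mapsto F_N=-\otimes^{\mathbb L}_\sP N$ from $\bD(\mathcal L)$ to the functors from compact objects of $\bD(\sP)$ to $\bD(k)$, with Day convolution \cite[Section~2.2.6]{HA}. Its essential image consists of the exact functors. We claim that it is an equivalence on spaces of multimorphisms $(N_1,\dots,N_r)\to N$. Both spaces turn colimits in each $N_i$ into limits, so we may assume that $N_i$ is free on a profile $I_i$. By the stable Yoneda lemma, both are then the underlying space of $N(I_1\sqcup\dots\sqcup I_r)$.

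Hence $\Geb_\cP(\bD(k))$ is the $\infty$-category of those lax gebras $N$ for which the maps
\[
\phi\colon\textstyle\bigotimes_{i}N(x_i)\to N(I)
\]
are quasi-isomorphisms. This condition is stable under sifted colimits, which proves the last assertion.

For a dg gebra $(A,\alpha)$, consider the two-sided twisted tensor product
\[
\Lambda(A)=\sP\otimes_\Sigma\sC\otimes_\Sigma A^\otimes .
\]
It is a lax gebra, quasi-free on $\cC\otimes_\Sigma A^\otimes$. A morphism $\Lambda(A)\to N$ is a map $f\colon\cC\otimes_\Sigma A^\otimes\to N$ such that $\partial f=f\rhd\alpha-\rho\lhd f$, where $\rho$ denotes the action of the generators of $\cP$ on $N$. Apart from its internal part, the differential of a generator only involves generators of lower weight. So $\Lambda(A)$ is cofibrant. Filter it by the weight of $\sP\otimes_\Sigma\sC$. The acyclicity of $\Omega\cC\boxtimes\cC$ \cite[Section~4]{Val07} shows that $\Lambda(A)\to A^\otimes$ is a quasi-isomorphism.

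The construction $\Lambda$ is functorial for $\Omega_p$-linear $\infty$-morphisms. The morphisms $\Lambda(A)\to B^\otimes\otimes\Omega_\bullet$ compute the derived mapping space, and they are exactly the $\Omega_\bullet$-linear $\infty$-morphisms from $A$ to $B$. This proves full faithfulness.

Finally, let $N$ be a lax gebra for which $\phi$ is a quasi-isomorphism, and put $A_x=N(x)$. We construct $\alpha$ and $f$ by induction on the weight, with $f$ the identity in weight $0$. Suppose that
\[
\Theta=\partial\alpha+\alpha\star\alpha\qquad\text{and}\qquad\Xi=\partial f-f\rhd\alpha+\rho\lhd f
\]
vanish in weights less than $w$. Let $F\colon\Lambda(A)\to N$ extend $f$, and let $D$ be the derivation of $\Lambda(A)$ defined by $\alpha$. The identities $[D,D^2]=0$ and $d(dF-FD)+(dF-FD)D=-FD^2$ show that $(\Theta,\Xi)$ is, in weight $w$, a cycle in the cone of
\[
\phi_*\colon\Hom_\Sigma(\cC^{(w)}\otimes_\Sigma A^\otimes,A^\otimes)\to\Hom_\Sigma(\cC^{(w)}\otimes_\Sigma A^\otimes,N).
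\]
Changing $(\alpha,f)$ in weight $w$ changes this cycle by an arbitrary boundary. The cone is acyclic, so we can make the cycle vanish. The resulting morphism $\Lambda(A)\to N$ restricts to $\phi$ on $A^\otimes$, so it is a quasi-isomorphism.
\end{proof}

\section{The Fourier transform}\label{sec:fourier}

Let $\cV$ be the $\infty$-category of complexes of finite total dimension concentrated in degrees $\leqslant0$. Linear duality identifies $\cV^{\mathrm{op}}$ with the $\infty$-category $\cW$ of such complexes in degrees $\geqslant0$. We view objects of $\cV$ as trivial dual gebras; this functor is not full. For a subcomplex $X\subset V$, the \v Cech nerve of $X\to V$, formed in the derived category, has terms $X\oplus(V/X)[-1]^{\oplus p}$. It therefore lies in $\cV$.

Let $\cA$ be an essentially small full subcategory of the dual gebras of $\cQ$. Assume that it contains the objects of $\cV$, that it is stable under $\oplus$, and that $E_R$ is cofibrant for every $R\in\cA$. We get a symmetric monoidal functor $E\colon\cA\to\bD(\sQ)$. Let $\cK$ be a set of cocones in $\cA$ with the following properties.
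\begin{enumerate}
\item[(K1)] The functor $E$ sends the cocones of $\cK$ to colimits.
\item[(K2)] The set $\cK$ contains the \v Cech nerves of the inclusions $X\subset V$ in $\cV$.
\item[(K3)] Every object of $\cA$ is obtained from objects of $\cV$ by repeatedly taking vertices of cocones of $\cK$ and equivalent objects.
\end{enumerate}
A presheaf $\cA^{\mathrm{op}}\to\bD(\QQ)$ is \emph{local} if it sends the cocones of $\cK$ to limits. We write $\Fun^{\cK}$ for the functors that send them to colimits.

\begin{theorem}\label{thm:fourier}
The functor $M\mapsto E^*M=\RHom_\sQ(E_{-},M)$ is an equivalence from $\bD(\sQ)$ to the local presheaves on $\cA$. For every $\cM$, composition with $E$ gives equivalences
\[
\Fun^{\mathrm{colim}}(\bD(\sQ),\cM)\simeq\Fun^{\cK}(\cA,\cM)
\qquad\text{and}\qquad
\Geb_\cQ(\cM)\simeq\Fun^{\otimes,\cK}(\cA,\cM).
\]
\end{theorem}

The proof uses Goodwillie derivatives \cite{Goo03}, of which we only need the homology. Let $F\colon\cW\to\bD(\QQ)$ be a functor and let $I=(x_i)$ be a profile. The cross effect $\mathrm{cr}_IF((W_i)_{i\in I})$ is the summand of $F(\bigoplus_iW_i)$ complementary to the images of the partial sums. Let $\QQ_x$ be a line of colour $x$, and put
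\[
H^r_I(F)=H_{*+r|I|}\,\mathrm{cr}_IF\big((\QQ_{x_i}[r])_{i\in I}\big).
\]
The cross effect is reduced in each variable, so there are assembly maps $H^r_I(F)\to H^{r+1}_I(F)$. We set $\partial_IF=\colim_rH^r_I(F)$. This is a homological functor of $F$ which commutes with direct sums and filtered colimits. The derivatives of a presheaf on $\cA$ are those of its restriction to $\cW=\cV^{\mathrm{op}}$.

For a symmetric sequence $N$ and $V=W^*$, put
\[
N[W]=\Hom_\Sigma(V^\otimes,N)=\prod_{[I]}\big(N(I)\otimes W^{\otimes I}\big)^{\mathrm{Aut}(I)}.
\]
Since $E_V$ is the free module on $V^\otimes$, the restriction of $E^*M$ to $\cW$ is $M[-]$.

\begin{lemma}\label{lem:schur}
Suppose that $F\simeq N[-]$ on the complexes concentrated in degrees $[0,k]$. For $r\leqslant k$, there are decompositions $H^r_I(F)=H(N(I))\oplus Z^r$. For $r<k$, the assembly map is an isomorphism between the first summands and is zero on $Z^r$. In particular, $\partial_IN[-]\cong H(N(I))$, naturally in $N$.
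\end{lemma}

\begin{proof}
Let $W_i$ have colour $x_i$. The cross effect is a product, over families $(m_i)$ of positive integers, of natural summands of $N(I')\otimes\bigotimes_iW_i^{\otimes m_i}$. Here $I'$ repeats $m_i$ times each element $i$. When all $m_i$ equal $1$, the factor is $N(I)\otimes\bigotimes_iW_i$, and its assembly map is an equivalence. For any other factor, the assembly map at $W_i=\QQ_{x_i}[r]$ is a retract of the tensor product of $N(I')$ with a map between two lines of different degrees. So it is zero.
\end{proof}

\begin{lemma}\label{lem:sullivan}
Let $\mathfrak l$ be a shifted $\mathrm L_\infty$-algebra concentrated in degrees $\geqslant2$, with Chevalley--Eilenberg coalgebra $C(\mathfrak l)$. The map $\xi\mapsto e^\xi$ from $\MC(\mathfrak l\otimes\Omega_\bullet)$ to the underlying space $Z_0(C(\mathfrak l)\otimes\Omega_\bullet)$ of $C(\mathfrak l)$ is adjoint to an equivalence
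\[
C_*\MC(\mathfrak l\otimes\Omega_\bullet)\simeq C(\mathfrak l).
\]
\end{lemma}

\begin{proof}
The adjoint map is $\xi\mapsto\int_{\Delta^p}e^\xi$. The subalgebra generated by a finite dimensional subcomplex is of finite type, by the degree assumption. Both sides commute with filtered unions, so we may assume that $\mathfrak l$ is of finite type. Then $C(\mathfrak l)^*$ is a simply connected Sullivan algebra of finite type, whose spatial realisation is $\MC(\mathfrak l\otimes\Omega_\bullet)$. The canonical map from such an algebra to the polynomial forms on its realisation is a quasi-isomorphism \cite[Theorem~17.10]{FHT01}, and so is integration. Their composite is the dual of our map.
\end{proof}

The next lemma replaces the use of free gebras.

\begin{lemma}\label{lem:key}
For $R\in\cA$, the map $C_*\Map(-,R)\to E^*E_R$ induced by $E$ is an isomorphism on all derivatives.
\end{lemma}

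\begin{proof}
The coderivation $D$ makes $\h=\h(R)$ a shifted $\mathrm L_\infty$-algebra in symmetric sequences, with brackets of degree $-1$. It need not be bounded below, so we truncate it. For $c\geqslant0$, let $\h^c(I)$ consist of the elements of degree $>1-c|I|$ and the cycles of degree $1-c|I|$. A bracket of $n\geqslant2$ elements of $\h^c$ with total profile $I$ has degree at least $n-1-c|I|$. It can have degree $1-c|I|$ only if $n=2$ and both arguments are cycles, in which case it is a cycle. So $\h^c$ is a subalgebra. Let $E^c\subset E_R$ be its Chevalley--Eilenberg coalgebra. The union of the $E^c$ is $E_R$.

Let $V=W^*\in\cV$. By Lemma~\ref{lem:bifree}, $\Map(V,R)$ is the simplicial set of dg coalgebra morphisms $V^\otimes\to E_R\otimes\Omega_\bullet$. Let $X^c(W)$ consist of those with values in $E^c\otimes\Omega_\bullet$; it is a simplicial functor of $W$. Suppose that $W$ lies in degrees $\leqslant t$. Since $\Omega_p$ is non-positively graded, a degree $0$ map $V^{\otimes I}\to\h(I)\otimes\Omega_p$ only involves elements of $\h(I)$ of degree $\geqslant-t|I|$. Hence $X^c(W)=\Map(V,R)$ for $c\geqslant t+2$. On $\cW$, the map of the statement therefore factors as
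\[
C_*\Map(W^*,R)=\colim_cC_*X^c(W)\longrightarrow\colim_cE^c[W]\longrightarrow E_R[W].
\]
The second arrow is an isomorphism on derivatives by Lemma~\ref{lem:schur}.

Now fix $c$ and let $W$ be concentrated in degrees $>c$. Then $\h^c(I)\otimes W^{\otimes I}$ lies in degrees $\geqslant|I|+1$. So the products defining $\h^c[W]$ and $E^c[W]$ are direct sums, and $\h^c[W]$ is a shifted $\mathrm L_\infty$-algebra in degrees $\geqslant2$. Its Maurer--Cartan space is $X^c(W)$ and its Chevalley--Eilenberg coalgebra is $E^c[W]$. By Lemma~\ref{lem:sullivan}, $C_*X^c(W)\to E^c[W]$ is an equivalence for these $W$. It is thus an isomorphism on derivatives, and so is the first arrow.
\end{proof}

\begin{lemma}\label{lem:vanish}
A local presheaf $G$ whose derivatives vanish is zero.
\end{lemma}

\begin{proof}
By (K3), it is enough to show that $G$ vanishes on $\cV$. In this proof, mapping spaces are those of $\cV$. Fix $k\geqslant1$, put $l=k+2$, and let $\mathcal B\subset\cV$ consist of the complexes concentrated in degree $-l$. For $V\in\cV$, let $y(V)$ be the presheaf $B\mapsto C_*\Map(B,V)$ on $\mathcal B$. We claim that
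\[
G(V)\longrightarrow\RHom\big(y(V),G|_{\mathcal B}\big)
\]
is an equivalence when $V$ has homology in degrees $[-l,t]$, for $t\leqslant0$.

For $t=-l$, this is the Yoneda lemma. For larger $t$, we may assume that $V$ has zero differential. Let $X=V_{-l}$, and let $V_\bullet$ be the \v Cech nerve of $X\to V$. Its terms have homology in degrees $[-l,t-1]$. For $B\in\mathcal B$, the simplicial space $\Map(B,V_\bullet)$ is the \v Cech nerve of $\Map(B,X)\to\Map(B,V)$, which is surjective on $\pi_0$. Hence $|y(V_\bullet)|\simeq y(V)$. By (K2), $G(V)\simeq\mathrm{Tot}\,G(V_\bullet)$. The claim follows by induction on $t$.

Suppose now that $V$ lies in degrees $[-k,0]$. Then $\Map(B,V)$ is the Maurer--Cartan space of the abelian algebra $\bigoplus_xB_x^*\otimes V_x$, which lies in degrees $\geqslant2$. Lemma~\ref{lem:sullivan} gives
\[
y(V)(B)\simeq V^\otimes\otimes_\Sigma(B^*)^\otimes,
\]
naturally in $B$ and $V$. On these complexes we obtain a natural equivalence
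\[
G(V)\simeq N_k[V^*],\qquad\text{where}\quad N_k(I)=\RHom\big(B\mapsto(B^*)^{\otimes I},\,G|_{\mathcal B}\big).
\]
By Lemma~\ref{lem:schur}, the image of $H^0_I(G)\to H^1_I(G)$ is isomorphic to $H(N_k(I))$ and injects into $H^k_I(G)$. This image does not depend on $k$, so it injects into $\partial_IG=0$. All the $N_k$ are therefore acyclic, and $G$ vanishes on $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Let $\mathrm{PSh}$ be the $\infty$-category of all presheaves $\cA^{\mathrm{op}}\to\bD(\QQ)$. The functor $E^*$ has a left adjoint $E_!$, which sends $C_*\Map(-,R)$ to $E_R$. By Lemma~\ref{lem:schur},
\begin{equation}\label{eq:der}
\partial_IE^*M\cong H(M(I)).
\end{equation}
Consider the presheaves $G$ whose unit $G\to E^*E_!G$ is an isomorphism on derivatives. By \eqref{eq:der}, they are stable under shifts, cones and direct sums. By Lemma~\ref{lem:key}, they include the representable presheaves. So every presheaf has this property.

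Apply this to $G=E^*M$. A triangle identity and \eqref{eq:der} show that the counit $E_!E^*M\to M$ is an equivalence. Thus $E^*$ is fully faithful, and it takes local values by (K1). If $G$ is local, the cone of its unit is local and has vanishing derivatives. It is zero by Lemma~\ref{lem:vanish}. This proves the first assertion.

It follows that $E_!$ is the localisation of $\mathrm{PSh}$ at the shifts of the maps
\[
\colim_aC_*\Map(-,R_a)\to C_*\Map(-,R)
\]
attached to the cocones $(R_a\to R)$ of $\cK$. Functors $\cA\to\cM$ are the same as colimit preserving functors $\mathrm{PSh}\to\cM$. Such a functor factors through $E_!$ exactly when it inverts these maps \cite[Proposition~5.5.4.20]{HTT}, which gives the second assertion.

For the last one, equip $\mathrm{PSh}$ with Day convolution. Symmetric monoidal functors $\cA\to\cM$ are the same as colimit preserving symmetric monoidal functors $\mathrm{PSh}\to\cM$ \cite[Section~4.8.1]{HA}. In particular $E_!$ is symmetric monoidal. Being a localisation, it has the universal property of a symmetric monoidal localisation \cite[Proposition~4.1.7.4]{HA}, and the result follows.
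\end{proof}

\section{Duality for decreasing properads}\label{sec:dec}

In this section we take all gebras as test objects. Suppose that each colour $x$ has a \emph{length} $\lambda(x)$, a positive integer, and let $\lambda(I)$ be the sum of the lengths in a profile.

\begin{definition}[Decreasing properad]\label{def:dec}
A properad $\cP$ is \emph{decreasing} if $\overline\cP(J,I)=0$ unless $\lambda(J)<\lambda(I)$, and if $\bigoplus_{[J]}\cP(J,I)$ is finite dimensional for every $I$. The same definition applies to coproperads. Both are weight graded by $\lambda(I)-\lambda(J)$.
\end{definition}

A graph of operations with inputs $I$ has fewer than $\lambda(I)$ vertices. So the class is stable under linear duals and under bar and cobar constructions. It is thus stable under $\cP\mapsto\cP^\vee=(\mathrm B\cP)^*\cong\Omega(\cP^*)$. If $\cP$ is Koszul, then $\cP^\vee$ is quasi-isomorphic to $\cP^!=(\cP^{\ac})^*$.

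An operad with $\cP(1)=\QQ$ and finite dimensional components is decreasing. Any weight graded coproperad $\cC$ of finite dimension in each weight gives a decreasing one, coloured by the positive integers:
\[
\cC^+(J,I)=\cC^{(\lambda(I)-\lambda(J))}(|J|,|I|).
\]
Its decomposition sums over the colourings of the inner edges. An $\Omega\cC^+$-gebra is an $\Omega\cC$-gebra with a positive grading which the operations of weight $w$ lower by $w$. The gebras over the dual properad are families $(\g_x)$ on which the operations of $\cC^*$ act and compose colour by colour.

For a decreasing coproperad $\cC$, all $\Omega\cC$-gebras and $\infty$-morphisms are finitary. Propositions~\ref{prop:dual} and~\ref{prop:model} thus identify $\Geb_{\Omega\cC}$ with the dual gebras of $\cC^*$, and this equips it with the product $\oplus$. We write $\Char(\Geb_{\Omega\cC},\cM)$ for the symmetric monoidal functors that preserve sifted colimits.

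\begin{theorem}\label{thm:perfect}
For every decreasing properad $\cP$, the pairing \eqref{eq:pairing} gives equivalences
\[
\Geb_{\cP^\vee}(\cM)\simeq\Char(\Geb_{\cP},\cM)
\qquad\text{and}\qquad
\Geb_{\cP}(\cM)\simeq\Char(\Geb_{\cP^\vee},\cM).
\]
\end{theorem}

The main point is (K3). There are no free resolutions, but there are trivial ones.

\begin{lemma}\label{lem:res}
Let $\cC$ be a decreasing coproperad. Every $\Omega\cC$-gebra $R$ is the geometric realisation of a simplicial gebra whose terms are equivalent to trivial gebras and have dimension at most $\max(\aleph_0,\dim R)$.
\end{lemma}

\begin{proof}
Let $\cT$ be the properad coloured by the positive integers which has, besides identities, one operation for each pair of non-empty profiles with $\lambda(J)<\lambda(I)$. It acts on the family equal to $\QQ$ in each colour. We will resolve this gebra and tensor the resolution with $R$.

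\smallskip
\emph{Step 1: a resolution of $\QQ$.}
For $a\geqslant1$, consider the complex of simplicial vector spaces
\[
K_a=\bigoplus_{\emptyset\neq F\subset[a]}\QQ[\Delta^F],
\]
where the face $F$ is placed in degree $1-|F|$ and the differential is the alternating sum of the inclusions. A simplex $\sigma$ of $\Delta^a$ contributes the cochain complex of the faces that contain its image, which is acyclic unless $\sigma$ is surjective. So $K_a$ lies in degrees $[-a,0]$ and resolves $S_a[-a]$, where $S_a=\QQ[\Delta^a]/\QQ[\partial\Delta^a]$. Let $\varepsilon\colon K_a\to\QQ$ be the projection onto the summand $F=\{0\}$. It is a quasi-isomorphism after realisation, since $K_a$ realises to the cochains of $\Delta^a$.

\smallskip
\emph{Step 2: its operations.}
Under the Dold--Kan correspondence, $S_n$ is a line in degree $n$. There are exact sequences
\[
0\to S_{n-1}\to B_n\to S_n\to0\qquad(n\geqslant1),
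\]
where the contractible object $B_n$ is both projective and injective, and $S_0=\QQ$ is projective. Hence $\Ext^i(S_n,S_m)$ is $\QQ$ for $i=n-m\geqslant0$ and is zero otherwise. Its generator becomes an equivalence after realisation.

By the Eilenberg--Zilber theorem, the levelwise tensor product $\bigotimes_iS_{a_i}$ is the sum of $S_{\lambda(I)}$ and of objects $B_n$. The chains on a product of simplices are projective, so $K^{\otimes I}$ is a projective resolution of this tensor product, shifted by $-\lambda(I)$. Let $w=\lambda(I)-\lambda(J)>0$ and consider the surjection
\[
\varepsilon_*\colon\Hom(K^{\otimes I},K^{\otimes J})\to\Hom(K^{\otimes I},\QQ).
\]
In degree $d<w$, the homology of the source is $\Ext^{w-d}(S_{\lambda(I)},S_{\lambda(J)})$. It is $\QQ$ for $d=0$ and zero otherwise. The homology of the target is $\QQ$, in degree $0$. The map is an isomorphism on $H_0$, as one sees after realisation. So $\ker\varepsilon_*$ has no homology in degrees $<w$.

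Let $\mathcal E(J,I)$ be the preimage under $\varepsilon_*$ of the line spanned by $\varepsilon^{\otimes I}$. Together with the identities, these complexes form a properad that surjects onto $\cT$ with kernel $\ker\varepsilon_*$. The resolution $\cT_\infty=\Omega\mathrm B\cT$ lies in degrees $\leqslant w-1$ in weight $w\geqslant1$, since its graphs have at most $w$ vertices. We lift $\cT_\infty\to\cT$ to $\mathcal E$ equivariantly, by induction on the number of vertices of a generator. The obstructions lie in the homology of $\ker\varepsilon_*$ in degrees $\leqslant w-2$, so they vanish. Thus $K$ becomes a simplicial $\cT_\infty$-gebra and $\varepsilon$ a strict morphism.

\smallskip
\emph{Step 3: triviality.}
Let $L_a(p)\subset K_a(p)$ be spanned by the surjective $p$-simplices in the summand $F=[a]$. It lies in degree $-a$, and its inclusion is a quasi-isomorphism. An operation of weight $w\geqslant1$ sends $L(p)^{\otimes I}$ to degrees at most $-\lambda(I)+w-1<-\lambda(J)$, where $K(p)^{\otimes J}$ is zero. So $L(p)$ is a trivial subgebra of $K(p)$.

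\smallskip
\emph{Step 4: conclusion.}
Recolour $\cT_\infty$ and $\cT$ along $\lambda$ and form aritywise tensor products. The map $\Omega\cC\otimes\cT_\infty\to\Omega\cC\otimes\cT=\Omega\cC$ is a surjective quasi-isomorphism. It has a section because $\Omega\cC$ is cofibrant. This makes $(R_x\otimes K_{\lambda(x)})_x$ a simplicial $\Omega\cC$-gebra, augmented towards $R$ by $\varepsilon$. Its realisation is $R$ by Step~1. Its $p$th term receives a strict quasi-isomorphism from the trivial gebra $R\otimes L(p)$ by Step~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We prove that $\Geb_\cQ(\cM)\simeq\Char(\Geb_{\Omega\cC},\cM)$ for a decreasing coproperad $\cC$ and $\cQ=\cC^*$. The two statements are the cases $\cC=\mathrm B\cP$ and $\cC=\cP^*$.

Filter $E_R$ by the length $\lambda(J)$ of its generators $R^{\otimes J}$. The operator $D_\alpha$ lowers this length, so $E_R$ is cofibrant. Morphisms preserve the filtration and act on its graded pieces through their first component. On $E_R(I)$ the filtration is finite, and the graded pieces are sums of functors $(R^{\otimes J}\otimes\sQ(J,I))_{\mathrm{Aut}(J)}$ of the underlying complex. Therefore $E$ preserves sifted colimits.

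Let $\kappa$ be an uncountable regular cardinal larger than the number of colours. Let $\cA_\kappa$ consist of the gebras of dimension $<\kappa$, and let $\cK$ consist of the $\kappa$-small sifted colimit cocones of $\Geb_{\Omega\cC}$ that lie in $\cA_\kappa$. Then (K1) and (K2) hold. A finite dimensional trivial gebra $V$ is the realisation of the \v Cech nerve $V[-1]^{\oplus\bullet}$ of $0\to V$. By induction on its top degree, it is obtained from $\cV$. Every trivial gebra is the filtered colimit of its finite dimensional subcomplexes, and Lemma~\ref{lem:res} now gives (K3).

So Theorem~\ref{thm:fourier} applies to each $\cA_\kappa$, compatibly with restriction. The $\infty$-category $\Geb_{\Omega\cC}$ is the union of the $\cA_\kappa$, and each small sifted colimit cocone lies in one of them. We conclude by passing to the limit over $\kappa$.
\end{proof}

\section{Artinian gebras}\label{sec:art}

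We now let $\cQ$ be an arbitrary dg properad, with one colour. The finiteness condition moves from the properad to the test objects.

\begin{definition}[Artinian gebra]
A dual gebra $(R,\alpha)$ is \emph{Artinian} if $R$ is finite dimensional, lies in degrees $\leqslant0$, and has a flag of subcomplexes $R=F_0\supset F_1\supset\dots\supset F_\ell=0$ such that
\[
\alpha(F_i\otimes R^{\otimes(n-1)})\subset\h(F_{i+1})\qquad\text{for all }i\text{ and }n.
\]
We denote by $\Art(\cQ)$ the full subcategory of Artinian dual gebras. It is stable under $\oplus$.
\end{definition}

In words, every output of an operation is deeper than each of its inputs. A subcomplex $R'\subset R$ is \emph{absorbing} if $\alpha(R^\otimes)\subset\h(R')$; an example is $F_1$. Let $U=R/R'$. For any map $U'\to U$ in $\cV$, the fibre product $R\times_UU'$ is a dual gebra. Its operations project the inputs to $R$, apply $\alpha$, and include the outputs through $R'\subset R\times_UU'$. The equation $D^2=0$ follows from that of $R$. The preimages of the $F_i$, followed by $0$, show that it is Artinian.

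Let $\widetilde U\to U$ be the acyclic path complex, whose kernel is $U[-1]$. We put
\[
R_p=R\times_U\widetilde U\times_U\dots\times_U\widetilde U\qquad(p+1\text{ factors }\widetilde U).
\]
This is a simplicial object of $\Art(\cQ)$ augmented towards $R$. Its underlying simplicial complex is a model for the \v Cech nerve of $R'\to R$.

\begin{definition}[Character]\label{def:char}
A \emph{character} of $\Art(\cQ)$ is a symmetric monoidal functor $Z\colon\Art(\cQ)\to\cM$ which satisfies \emph{excision}: for every Artinian $R$ and every absorbing $R'\subset R$, the map $|Z(R_\bullet)|\to Z(R)$ is an equivalence.
\end{definition}

By the next lemma, $Z(R_p)\simeq Z(R')\otimes Z(U[-1])^{\otimes p}$. Excision is thus an analogue of the Hochschild--Serre formula for the homotopy quotient of $R'$ by the abelian object $U[-1]$.

\begin{lemma}\label{lem:art}
Let $R$ be Artinian and let $R'\subset R$ be absorbing.
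\begin{enumerate}
\item The module $E_R$ is cofibrant.
\item The map $|E_{R_\bullet}|\to E_R$ is an equivalence.
\item In $\Art(\cQ)$, we have $R_p\simeq R'\oplus U[-1]^{\oplus p}$, where $U[-1]$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}\leavevmode
\begin{enumerate}
\item Split the flag as a graded space. Attach to a monomial in $R$ the numbers $(a_0,\dots,a_{\ell-1})$ of its factors at each level, and order these sequences lexicographically. This is a well-order, and $d$ does not raise it. An operation whose deepest input has level $i$ removes factors of levels $\leqslant i$ and only creates factors of levels $>i$. So $D_\alpha$ lowers the order. Hence $E_R$ is a transfinite extension of free modules.

\item Filter $E_{R\times_UU'}$ by the number of factors outside $R'$. An operation which uses one of them lowers this number. The $k$th graded piece is therefore
\[
U'^{\otimes k}\otimes_{\mathbb S_k}\big(E_{R'}*\sQ(k,-)\big),
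\]
naturally in $U'$. The \v Cech nerve of the surjection $\widetilde U\to U$ realises to $U$, and tensor powers commute with realisation. The filtration is increasing and exhaustive, so the claim follows.

\item Taking differences of coordinates gives a strict isomorphism $R_p\cong R_0\oplus U[-1]^{\oplus p}$. The subcomplex $R'\subset R_0$ is absorbing with acyclic quotient. It is thus enough to show that $R'\to R$ is an equivalence when $U$ is acyclic.

In that case, split $R=R'\oplus U$ as a complex and choose a contraction $h$ of $U$ with $h^2=0$. Extend $h$ by zero on $R'$. Let $\eta$ be the $\sQ$-linear coderivation of $E(R)$ that it induces, and put $\theta=[D,\eta]$. Then $\eta^2=0$, and the coderivation $\theta$ commutes with $D$ and $\eta$. Since $h$ kills the outputs of $\alpha$, the operator $\theta$ counts the factors in $U$, up to terms that lower their number. It is therefore diagonalisable, with eigenvalues in $\mathbb N$ and with kernel $E_{R'}$. As $\eta$ vanishes on $E_{R'}$, the operator
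\[
\Phi=t^{\theta}+dt\,t^{\theta-1}\eta
\]
is polynomial in $t$. It is a morphism of module coalgebras over $\Omega_1=\QQ[t,dt]$, because $\theta$ and $\eta$ are $\sQ$-linear coderivations. It is a chain map, because $[D,\eta]=\theta$. At $t=1$ it is the identity, and at $t=0$ it is a retraction onto $E_{R'}$. So the inclusion $R'\to R$ is a homotopy equivalence.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:art}
For every augmented reduced dg properad $\cQ$, the pairing \eqref{eq:pairing} gives an equivalence
\[
\Geb_\cQ(\cM)\simeq\Char(\Art(\cQ),\cM).
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:fourier} to $\cA=\Art(\cQ)$ and to the cocones $R_\bullet\to R$. Cofibrancy and (K1) are given by Lemma~\ref{lem:art}. Every subcomplex of a trivial gebra is absorbing, so (K2) holds. We prove (K3) by induction on the length $\ell$ of a flag. For $\ell\leqslant1$, the gebra is trivial. For $\ell\geqslant2$, take $R'=F_1$. Then $R_p$ is equivalent to $F_1\oplus U[-1]^{\oplus p}$, which has the flag $F_1\oplus U[-1]^{\oplus p}\supset F_2\supset\dots\supset F_\ell$ of length $\ell-1$.
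\end{proof}

For the usual Koszul properads, the mapping spaces of $\Art(\cQ)$ and the excision axiom have intrinsic descriptions. A coproperad $\cC$ as in Proposition~\ref{prop:dual} is \emph{of finite type} if $\bigoplus_m\cC(m,n)_{\leqslant d}$ is finite dimensional for all $n$ and $d$. This holds for $\cC=\cP^{\ac}$ when $\cP$ is quadratic with finitely many generators, all of non-negative degree.

\begin{proposition}\label{prop:ft}
Let $\cC$ be of finite type and let $\cQ=\cC^*$.
\begin{enumerate}
\item The $\infty$-category $\Art(\cQ)$ is a full subcategory of $\Geb_{\Omega\cC}$.
\item A symmetric monoidal functor on $\Art(\cQ)$ is a character if and only if it sends to a colimit every augmented simplicial object whose underlying simplicial complex is the \v Cech nerve of a map injective on $H_0$.
\end{enumerate}
\end{proposition}

\begin{proof}\leavevmode
\begin{enumerate}
\item Let $R$ and $S$ be finite dimensional and non-positively graded. The complexes $\Hom(R^{\otimes n},S^{\otimes m}\otimes\Omega_p)$ are bounded above, uniformly in $m$. So all structures and all $\Omega_p$-linear $\infty$-morphisms are finitary. We conclude by Propositions~\ref{prop:dual} and~\ref{prop:model}.

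\item The objects $R_\bullet\to R$ are of this kind. By Theorem~\ref{thm:art}, it remains to show that $E$ sends any such object $A_\bullet\to A$ to a colimit.

Fix $n$, and let $F^w$ be the subfunctor of $E_{-}(n)$ on which the weight in $\sQ$ is at least $w$. By the finite type hypothesis, the weight $\geqslant w$ part of $\sQ(-,n)$ lies in degrees $\leqslant-e(w)$, for some non-decreasing function $e$ tending to infinity. The quotients $F^w/F^{w+1}$ are Schur functors of the underlying complex. So $|E_{A_\bullet}(n)|\to E_A(n)$ is an equivalence modulo each $F^w$.

Let $N_p$ denote normalisation. We have $H(A_p)=H(A_0)\oplus H(Y)^{\oplus p}$, where the fibre $Y$ of $A_0\to A$ has homology in degrees $\leqslant-1$. A tensor that misses one of the $p$ copies of $H(Y)$ is degenerate. Hence $N_pH_q(A_\bullet^{\otimes m})=0$ for $p+q>0$, and the groups $N_pH_q$ of $F^w/F^{w+1}$ vanish for $p+q>-e(w)$. The same holds for $F^w$, because $H_q(F^{w'})=0$ for $w'$ large. Thus $|F^w(A_\bullet)|$ has homology in degrees $\leqslant-e(w)$, and so does $F^w(A)$. The cone of $|E_{A_\bullet}(n)|\to E_A(n)$ therefore has homology in degrees $\leqslant1-e(w)$ for every $w$. It is zero.\qedhere
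\end{enumerate}
\end{proof}

\begin{remark}
When $\cQ$ is an operad, $\h(R\oplus S)=\h(R)\oplus\h(S)$, so $\oplus$ is the categorical product. Every character then lifts to cocommutative coalgebras, and $Z_\g(R)$ is the Chevalley--Eilenberg coalgebra of $R\otimes\g$. This coalgebra represents the Maurer--Cartan functor of \cite{DAGX,Pri10,CCN22}. For a general properad, the coalgebra structure is lost but the monoidal structure remains. In this sense Theorem~\ref{thm:art} is the properadic analogue of those results. It is not a literal generalisation, since they use connective parameter algebras and functors with values in spaces.
\end{remark}

\section{Quantum formal moduli problems}\label{sec:quantum}

Let $\Frob$ be the properad of commutative Frobenius algebras without unit or counit, with product and coproduct of degree $0$. It has one basis element $\mu^g_{m,n}$ for each $m,n\geqslant1$ and each genus $g\geqslant0$. Its Koszul dual $\sIBL$ encodes involutive Lie bialgebras with bracket and cobracket of degree $-1$. Both properads are Koszul \cite{CMW16}. So the shifted homotopy involutive Lie bialgebras $(\g,\nu^g_{m,n})$ of \cite{DTT10,CFL20} are the gebras over the resolution $\Omega(\Frob^*)$ of $\sIBL$.

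By Proposition~\ref{prop:ft}, $\Art(\sIBL)$ is a full subcategory of the $\infty$-category of homotopy Frobenius algebras. It contains every finite dimensional dg Frobenius algebra $R$ in degrees $\leqslant0$ that is \emph{nilpotent}, meaning that only finitely many $\mu^g_{m,n}$ act non-trivially. Indeed, let $F_0=R$, and let $F_{i+1}$ be spanned by $R\cdot F_i$ and the spaces $(\xi\otimes\mathrm{id})\Delta(F_i)$ for $\xi\in R^*$. These form a decreasing sequence of subcomplexes, and $\Delta(F_i)\subset F_{i+1}\otimes F_{i+1}$ by cocommutativity. The space $F_i$ is spanned by partial evaluations of connected composites of $i$ generators, so it vanishes for $i$ large.

\begin{definition}[Quantum formal moduli problem]
A \emph{quantum formal moduli problem} over a field $k$ of characteristic $0$ is a character of Artinian homotopy Frobenius algebras with values in $\bD(k)$.
\end{definition}

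\begin{theorem}\label{thm:terilla}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item The $\infty$-category of shifted homotopy involutive Lie bialgebras over $k$, with their $\infty$-morphisms, is equivalent to that of quantum formal moduli problems over $k$. On a nilpotent dg Frobenius algebra $R$, the problem attached to $\g$ is
\[
Z_\g(R)=\Big(\Sym(R\otimes\g),\ d+\sum_{m+n+g\geqslant3}\widehat{\mu^g_{m,n}\otimes\nu^g_{m,n}}\Big),
\]
where the hat extends a map $\Sym^n\to\Sym^m$ to a differential operator of order $n$.
\item The $\infty$-category of homotopy Frobenius algebras over $k$ is equivalent to that of the characters, with values in $\bD(k)$, of the Artinian shifted homotopy involutive Lie bialgebras with finitary operations and $\infty$-morphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:model} and the quasi-isomorphism $\Omega(\Frob^*)\to\sIBL$ identify the first $\infty$-category in (1) with $\Geb_{\sIBL}(\bD(k))$. The equivalence is then Theorem~\ref{thm:art} for $\cQ=\sIBL$.

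For the formula, let $c^g_{m,n}$ be the basis dual to $\mu^g_{m,n}$. The finite sum $\sum\mu^g_{m,n}\otimes s^{-1}c^g_{m,n}$ comes from the universal twisting morphism, so it makes $R$ a dual gebra of $\Omega(\Frob^*)$. This dual gebra is Artinian for the flag above. Its bar construction is cofibrant and becomes $E_R$ after extension of scalars to $\sIBL$. Applying \eqref{eq:pairing} over $\Omega(\Frob^*)$ gives the stated complex.

Statement (2) is Theorem~\ref{thm:art} for $\cQ=\Frob$, combined with Proposition~\ref{prop:dual} for $\cC=\Frob^*$.
\end{proof}

\begin{remark}
By \cite[Section~1]{CV25}, gauge equivalent structures are $\infty$-isotopic, so they have equivalent characters. In particular, a Koszul hierarchy has the character of an abelian gebra. Theorem~\ref{thm:terilla} shows that the character is a complete invariant: two shifted homotopy involutive Lie bialgebras are $\infty$-quasi-isomorphic exactly when their Batalin--Vilkovisky complexes are equivalent as monoidal functors of the Frobenius parameters.
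\end{remark}

\end{document}
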